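\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\Dn}{\mathcal{D}_n}
\newcommand{\Bin}{\textnormal{Binomial}}
\newcommand{\out}{\textnormal{out}}
\newcommand{\ins}{\textnormal{in}}
\newcommand{\gJ}{\textnormal{$\gamma$-J+}}
\newcommand{\uJ}{\textnormal{J+}}
\newcommand{\gCP}{\textnormal{$\gamma$-CP}}
\newcommand{\Bd}{B_{\textnormal{dens}}}

\title{Sharp training-conditional coverage bounds\\ for stable distribution-free prediction methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

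\begin{document}
\maketitle

\begin{abstract}
If a regression algorithm is stable, how likely is a training set on which its prediction intervals undercover? \citet{LB} bounded this probability for jackknife+ and full conformal prediction in terms of $m$-stability, the expected change in a prediction when $m$ training points are added. We determine its worst-case order. For both methods, we bound it by a binomial tail, that of split conformal prediction with $n$ calibration points, plus a term linear in the stability parameter $\beta$. At nominal miscoverage $\alpha$, excess miscoverage $\epsilon$ and inflation $\gamma$, this term has order $\frac{\beta}{\gamma\epsilon^2}(\alpha+\epsilon+\frac1m)$ for jackknife+ and $\frac{\beta}{\gamma\epsilon^2}(\epsilon+\frac1m)$ for full conformal, with no condition on the distribution. For uninflated jackknife+ with a density bound $B$, it has order $\frac{B\beta}{\epsilon^3}(\epsilon+\frac1m)$. Matching examples show that all three terms are optimal up to universal constants, for every $m$.
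\end{abstract}

\section{Introduction}
Let $Z_i=(X_i,Y_i)$, $i\geq1$, be i.i.d.\ with distribution $P$ on $\mathcal{X}\times\mathbb{R}$, and let $\widehat C_n$ be a prediction set built from $\Dn=\{Z_1,\dots,Z_n\}$. An analyst who trains once and predicts many times sees the error rate
\[\alpha_P(\Dn)=\PP\{Y_{n+1}\notin\widehat C_n(X_{n+1})\mid\Dn\}.\]
Marginal coverage controls only the mean of this random variable. Training-conditional coverage concerns its upper tail,
\begin{equation}\label{eqn:tail}
\PP\{\alpha_P(\Dn)>\alpha+\epsilon\},
\end{equation}
where $\alpha$ is the nominal level. This paper asks how large \eqref{eqn:tail} can be for an algorithm with a given degree of stability.

\subsection{Prior results}
For split conformal prediction, \citet{Vovk} bounds \eqref{eqn:tail} by a binomial tail. For jackknife+ and full conformal, \citet{BB} show that \eqref{eqn:tail} need not tend to zero. \citet[Theorems 3.2 and 3.5]{LB} prove that stability repairs this: if the algorithm has $m$-stability $\beta$ and the prediction set is inflated by $\gamma$, then
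\begin{equation}\label{eqn:LB}
\PP\left\{\alpha_P(\Dn)\geq\alpha+3\sqrt{\frac{\log(1/\delta)}{2\min\{n,m\}}}+2\sqrt[3]{\frac{2\beta}{\gamma}}\right\}\leq3\delta+\sqrt[3]{\frac{2\beta}{\gamma}}.
\end{equation}
(For full conformal, their $\beta$ refers to $m-1$ added points.) Their Theorem 3.3 treats uninflated jackknife+ under a density bound $B$, with $(B\beta)^{1/4}$ in the role of $(\beta/\gamma)^{1/3}$. The effective sample size in \eqref{eqn:LB} is $m$, so $m$ must be large, and this in turn increases $\beta$.

\citet{ALS} and \citet{Amann} obtain finite-sample bounds directly from $1$-stability, for cross-validation methods and for full conformal respectively. Those bounds also depend on the size of the prediction errors or scores.

\subsection{Our contributions}
We strengthen all three finite-sample theorems of \citet{LB} without adding assumptions. The sampling term becomes $\sqrt{\log(1/\delta)/2n}$ for every $m$, including $m=1$, and for a perfectly stable algorithm we recover the binomial bound of \citet{Vovk} exactly. We then prove that our stability terms are optimal, up to universal constants, jointly in all their parameters. The answer separates the two methods: at fixed $\alpha$ and $\beta$, a larger $m$ improves the worst-case rate for inflated full conformal but not for inflated jackknife+.

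\subsection{Organization of paper}
Section~\ref{sec:background} sets up notation. Section~\ref{sec:main} states the results and compares them with earlier bounds, Section~\ref{sec:proofs} proves the coverage guarantees, and Section~\ref{sec:discussion} lists open questions. The Appendix contains the proofs of three lemmas and of the lower bounds.

\section{Background}\label{sec:background}
An algorithm $\mathcal{A}$ maps a data set $D$ to a function $\hmu_D:\mathcal{X}\to\mathbb{R}$. Throughout, $\hmu_D(x)$ is measurable in $(D,x)$ and does not depend on the ordering of $D$. Fix $\alpha\in(0,1)$ and put
\[k=\lfloor\alpha(n+1)\rfloor,\qquad\text{so that}\qquad\alpha n-1<k\leq\alpha n+1.\]
We assume $k\geq1$, since otherwise both methods return $\mathbb{R}$.

\subsection{Distribution-free prediction}
\subsubsection{Jackknife+}
Let $\hmu_{-j}$ be fitted on $\Dn$ without $Z_j$, and let $R_j=|Y_j-\hmu_{-j}(X_j)|$. The $\gamma$-inflated jackknife+ interval $\widehat C_n^{\gJ}(x)$ of \citet{BCRT} runs from the $k$th smallest of the values $\hmu_{-j}(x)-R_j-\gamma$ to the $k$th largest of the values $\hmu_{-j}(x)+R_j+\gamma$. Hence
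\begin{equation}\label{eqn:countJ}
y\notin\widehat C_n^{\gJ}(x)\ \Longrightarrow\ \#\{j\in[n]:R_j+\gamma\geq|y-\hmu_{-j}(x)|\}<k,
\end{equation}
and the converse holds whenever $y\geq\max_j\hmu_{-j}(x)$.

\subsubsection{Full conformal prediction}
Let $\hmu^y$ be fitted on $\Dn\cup\{(x,y)\}$. The $\gamma$-inflated version of the full conformal set \citep{VGS} is defined by
\begin{equation}\label{eqn:countCP}
y\notin\widehat C_n^{\gCP}(x)\ \Longleftrightarrow\ \#\{j\in[n]:|Y_j-\hmu^y(X_j)|+\gamma\geq|y-\hmu^y(x)|\}<k.
\end{equation}
We write $\alpha_P^{\gJ}$ and $\alpha_P^{\gCP}$ for the two conditional error rates, and omit $\gamma$ when it is zero. Their means are at most $2\alpha$ \citep[Theorem 1]{BCRT} and $\alpha$ \citep{VGS}, respectively.

\subsection{Algorithmic stability}
With $Z=(X,Y)\sim P$ an independent point, the $m$-stability parameters of \citet{LB}, at the sample sizes used by the two methods, are
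\[\beta_m^{\out}=\EE|\hmu_{\mathcal{D}_{n-1}}(X)-\hmu_{\mathcal{D}_{n-1+m}}(X)|,\qquad
\beta_m^{\ins}=\EE|\hmu_{\mathcal{D}_{n+1}}(X_1)-\hmu_{\mathcal{D}_{n+1+m}}(X_1)|.\]
Our upper bounds use their weaker swap version. Call $(D,D')$ an \emph{$m$-swap pair} if $D$ is an i.i.d.\ sample and $D'$ is obtained by replacing its last $m$ points with fresh draws.

\begin{definition}[Truncated swap-stability]
For an $m$-swap pair $(D,D')$ independent of $Z$, let
\[\Delta_m^{\out}=|\hmu_D(X)-\hmu_{D'}(X)|\ \text{ with }|D|=n-1,\qquad
\Delta_m^{\ins}=|\hmu_{D\cup\{Z\}}(X)-\hmu_{D'\cup\{Z\}}(X)|\ \text{ with }|D|=n.\]
Given $\gamma>0$, set $b_m^{\out}=\EE\min\{1,\Delta_m^{\out}/\gamma\}$ and $b_m^{\ins}=\EE\min\{1,\Delta_m^{\ins}/\gamma\}$.
\end{definition}

If $m'\leq m$, both members of an $m'$-swap pair lie in a common i.i.d.\ sample with $m$ more points. So, as in \citet[Proposition 4.3]{LB}, the triangle inequality gives, for either superscript,
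\begin{equation}\label{eqn:swap}
\gamma b_{m'}\leq\EE\Delta_{m'}\leq2\beta_m.
\end{equation}

\section{Main results}\label{sec:main}
All three guarantees involve the binomial tail
\[\delta_n(t,\epsilon)=\PP\{\Bin(n,t)\leq k-1+n\epsilon\}.\]
The value $\delta_n(t,0)$ is the bound on $\PP\{\alpha_P>t\}$ for split conformal prediction with $n$ calibration points \citep{Vovk}. By Hoeffding's inequality,
\begin{equation}\label{eqn:hoeffding}
\delta_n(t,\epsilon)\leq\delta\qquad\text{for}\qquad t=\alpha+\epsilon+\sqrt{\frac{\log(1/\delta)}{2n}}.
\end{equation}

\subsection{Results for jackknife+}
\begin{theorem}[Jackknife+]\label{thm:jack}
For every $P$, symmetric $\mathcal{A}$, $1\leq m\leq n-1$, $t\in(0,1)$ and $\gamma,\epsilon>0$,
\[\PP\left\{\alpha_P^{\gJ}(\Dn)>t+\epsilon\right\}\leq\delta_n(t,\epsilon)+\frac{16\,b_m^{\out}}{\epsilon^2}\left(t+\epsilon+\frac1m\right).\]
\end{theorem}

For example, taking $m=1$ and using \eqref{eqn:hoeffding}, we get
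\[\PP\left\{\alpha_P^{\gJ}(\Dn)>\alpha+\sqrt{\frac{\log(1/\delta)}{2n}}+2\epsilon\right\}\leq\delta+\frac{32\,b_1^{\out}}{\epsilon^2},\]
where $b_1^{\out}\leq2\inf_{m\geq1}\beta_m^{\out}/\gamma$ by \eqref{eqn:swap}.

A density bound lets us remove the inflation. Simply taking $\gamma$ small in Theorem~\ref{thm:jack} would leave an unnecessary term $t$ in the last factor, so the next result has its own proof.

\begin{theorem}[Jackknife+ without inflation]\label{thm:uninflated}
Suppose $Y\mid X$ has a Lebesgue density with $\Bd=\EE[\sup_yf_{Y|X}(y\mid X)]<\infty$. For every symmetric $\mathcal{A}$, $1\leq m\leq n-1$, $t\in(0,1)$ and $\epsilon>0$,
\[\PP\left\{\alpha_P^{\uJ}(\Dn)>t+2\epsilon\right\}\leq\delta_n(t,\epsilon)+\frac{280\,\Bd\,\EE\Delta_m^{\out}}{\epsilon^3}\left(\epsilon+\frac1m\right).\]
\end{theorem}

\subsubsection{Preview of the proof technique}
To each fitted model we attach a \emph{tail set}: the points with the largest residuals, of total probability exactly $t$. Let $L$ count the training points that lie in the tail set of their own leave-one-out model. For a fixed model, $L$ is binomial and $L\geq k$ forces $\alpha_P\leq t$. This is the argument of \citet{Vovk}, and we show that both of its steps are robust to instability. First, $L$ is still binomial up to two errors, one small in $L_1$ and one small in $L_2$. Second, if $L$ is well above $k$ while $\alpha_P$ is well above $t$, then the leave-one-out models disagree in a way that is visible on a random subset of $m+1$ indices, and $m$-stability makes this unlikely. We never estimate $\alpha_P$ from $m$ test points, which is the source of the $m^{-1/2}$ in \eqref{eqn:LB}.

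\subsection{Results for full conformal}
\begin{theorem}[Full conformal]\label{thm:CP}
For every $P$, symmetric $\mathcal{A}$, $1\leq m\leq n$, $t\in(0,1)$ and $\gamma,\epsilon>0$,
\[\PP\left\{\alpha_P^{\gCP}(\Dn)>t+\epsilon\right\}\leq\delta_n(t,\epsilon)+\frac{16\,b_m^{\ins}}{\epsilon^2}\left(\epsilon+\frac1m\right).\]
\end{theorem}

The proofs of Theorems~\ref{thm:jack} and~\ref{thm:CP} use no special property of residuals. They apply to any symmetric real-valued score, with $\Delta_m$ the change in the score and with prediction sets defined by the counts in \eqref{eqn:countJ} and \eqref{eqn:countCP}.

\citet{LB} expected that a density bound cannot replace inflation for full conformal. This is correct.

\begin{proposition}[Full conformal needs inflation]\label{prop:noinflation}
Fix $\beta>0$ and an integer $K>1/\alpha$. There exist $P$ with $\Bd=1$, and a symmetric $\mathcal{A}$ with $\beta_m^{\ins}\leq\beta$ for all $n$ and $m$, such that $\liminf_n\PP\{\alpha_P^{\textnormal{CP}}(\Dn)=1\}\geq1/K$.
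\end{proposition}

\subsection{A worst-case view}
Fix $m\geq1$ and $\beta,\gamma,B>0$, and consider the following three settings.
\[\begin{array}{lll}
\text{Method}&\text{Constraint on }(\mathcal{A},P)&\text{Rate }r\\\hline\\[-8pt]
\text{(a) $\gamma$-inflated jackknife+}&\beta_m^{\out}\leq\beta&\dfrac{\beta}{\gamma\epsilon^2}\Big(\alpha+\epsilon+\dfrac1m\Big)\\[10pt]
\text{(b) uninflated jackknife+}&\beta_m^{\out}\leq\beta,\ \Bd\leq B&\dfrac{B\beta}{\epsilon^3}\Big(\epsilon+\dfrac1m\Big)\\[10pt]
\text{(c) $\gamma$-inflated full conformal}&\beta_m^{\ins}\leq\beta&\dfrac{\beta}{\gamma\epsilon^2}\Big(\epsilon+\dfrac1m\Big)
\end{array}\]
In each setting, let $\Psi$ be the supremum of $\PP\{\alpha_P(\Dn)>\alpha+\epsilon\}$ over all feature spaces, distributions and symmetric algorithms that satisfy the constraint.

\begin{theorem}[Optimality]\label{thm:minimax}
There are universal constants $c,C>0$ with the following property. If $1600/n\leq\alpha\leq1/2$ and $40\sqrt{\alpha/n}\leq\epsilon\leq1/4$, then in each of the three settings,
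\[c\left[\exp\left(-\frac{16n\epsilon^2}{\alpha+\epsilon}\right)+\min\left\{\frac{\alpha}{\alpha+\epsilon},r\right\}\right]\leq\Psi\leq\exp\left(-\frac{n\epsilon^2}{32(\alpha+\epsilon)}\right)+C\min\left\{\frac{\alpha}{\alpha+\epsilon},r\right\}.\]
\end{theorem}

There is no restriction on $m$, $\beta$, $\gamma$ or $B$. The lower limit on $\epsilon$ only removes a regime with no useful guarantee: $\Psi$ is nonincreasing in $\epsilon$, and it is already bounded below by a universal constant at $\epsilon=40\sqrt{\alpha/n}$.

\subsection{Related literature on stability and coverage}
To compare with \eqref{eqn:LB}, choose $\epsilon$ so that instability contributes equally to the excess miscoverage and to the failure probability. At fixed $\alpha$, the orders of this contribution are as follows.
\[\begin{array}{lll}
&\text{\citet{LB}}&\text{This paper}\\\hline\\[-9pt]
\text{inflated jackknife+}&(\beta/\gamma)^{1/3}&(\beta/\gamma)^{1/3}\\
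\text{uninflated jackknife+}&(B\beta)^{1/4}&(B\beta)^{1/3}+(B\beta/m)^{1/4}\\
\text{inflated full conformal}&(\beta/\gamma)^{1/3}&(\beta/\gamma)^{1/2}+(\beta/(m\gamma))^{1/3}
\end{array}\]
In every row, the sampling term $3\sqrt{\log(1/\delta)/(2\min\{n,m\})}$ is also replaced by $\sqrt{\log(1/\delta)/(2n)}$.

For nearest neighbors with bounded responses, $\beta_m=O(m/n)$ \citep[Proposition 5.3]{LB}. At fixed $\gamma$ and fixed confidence, the best choice of $m$ in \eqref{eqn:LB} bounds the excess miscoverage by $O(n^{-1/5})$, whereas Theorems~\ref{thm:jack} and~\ref{thm:CP} give $O(n^{-1/2})$. For uninflated jackknife+, $O(n^{-1/6})$ becomes $O(n^{-1/3})$. For ridge regression with bounded data, $\beta_m=O(\sqrt m/n)$ \citep[Proposition 5.4]{LB}. Here \eqref{eqn:LB} gives $O(n^{-1/4})$, while Theorem~\ref{thm:CP} with $m\asymp n^{2/3}$ gives the split conformal term plus $O(n^{-2/3})$.

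The closest other works are \citet{ALS} and \citet{Amann}. For $m=1$, Chebyshev-type terms like $\beta/(\gamma\epsilon^2)$ are familiar from second-moment analyses of cross-validation, which go back to \citet{RW}. Relative to those two papers, what is new here is the absence of any condition on the size of the scores, the binomial sampling term, the dependence on $m$ and $\alpha$, and the matching lower bounds. Their results have features that ours lack: they are uniform in $\alpha$, they also control overcoverage, and \citet{ALS} allow asymmetric algorithms. Other guarantees rely on uniform stability \citep{PX} or a high-dimensional linear model \citep{GC}, or concern online procedures \citep{LRC,CLB}.

Several ingredients of our proofs have precedents. The $L_2$ estimate in Lemma~\ref{lem:coupling} is a form of the approximate linearity of cross-validation \citep[Theorem 2]{Bayle}. We apply it after smoothing with a version of the noise operator from the analysis of Boolean functions \citep{OD}. The pigeonhole step \eqref{eqn:pigeon} has a counterpart in \citet{CLB}, where sequential training makes the population ranks exactly independent. Our lower bounds adapt the modular sums of \citet{BB}.

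\section{Proofs of main results}\label{sec:proofs}
\subsection{Preliminaries}
Let $N\in\{n,n+1\}$ and $1\leq m\leq N-1$. Let $W_1,\dots,W_N$ be i.i.d.\ from a distribution $Q$, and write $D_{-i}=\{W_j\}_{j\in[N]\setminus\{i\}}$. Let $(D,D')$ denote an $m$-swap pair of size $N-1$ drawn from $Q$. The three lemmas below are proved in Appendix~\ref{app:lemmas}.

\begin{lemma}[Binomial coupling]\label{lem:coupling}
Let the set $T(D)$ depend measurably and symmetrically on $D$, with $Q(T(D))=t$ for all $D$. Define
\[\rho=\EE\,Q(T(D)\setminus T(D')),\qquad\xi_i=\one\{W_i\in T(D_{-i})\},\qquad L=\sum_{i=1}^N\xi_i.\]
Let $h(w)=\PP\{w\in T(D)\}$ and $\eta_i=\one\{V_i\leq h(W_i)\}$, for fresh independent $V_i\sim\textnormal{Unif}[0,1]$. Then the $\eta_i$ are i.i.d.\ $\textnormal{Bernoulli}(t)$, and there are random variables $H\geq0$ and $J$ with
\[\sum_{i=1}^N\eta_i\leq L+H+J,\qquad\EE H=N\rho,\qquad\EE J^2\leq\frac{3N(N-1)\rho}{m}.\]
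\end{lemma}

When $N=n$, write $G=L-k+1$. If $\sum_i\eta_i>k-1+n\epsilon$, $H\leq n\epsilon/4$ and $J\leq n\epsilon/2$, then $G>n\epsilon/4$. Markov's inequality therefore gives
\begin{equation}\label{eqn:surplus}
\PP\{G\leq n\epsilon/4\}\leq\delta_n(t,\epsilon)+\frac{\rho}{\epsilon^2}\left(4\epsilon+\frac{12}m\right).
\end{equation}

Next, let $I$ be a uniformly random subset of $[N]$ of size $m+1$, independent of everything else. Let $D^*$ consist of $\{W_j\}_{j\notin I}$ together with $m$ fresh draws from $Q$. Then
\begin{equation}\label{eqn:ghost}
\text{given $I$, for each $i\in I$, $(D_{-i},D^*)$ is an $m$-swap pair independent of $W_i$.}
\end{equation}

\begin{lemma}[Subsampling]\label{lem:subsample}
For fixed disjoint sets $A,A'\subseteq[N]$ of sizes $a,a'$,
\[\EE\min\{|A\cap I|,|A'\cap I|\}\geq\frac{m+1}{N}\,\Phi(a,a'),\qquad\text{where}\quad\Phi(a,a')=\frac{aa'}{a+a'+n/m}.\]
\end{lemma}

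Finally, inflation lets us build stable tail sets for an arbitrary distribution. Given a symmetric score $s(z;D)$, take $Q=P\times\textnormal{Unif}[0,1]$ and $W_i=(Z_i,U_i)$. For $w=(z,u)$ put $\tilde s(w;D)=s(z;D)+\gamma u$, where $s$ ignores the added coordinates of $D$. Under $Q$ this score has no atoms, so there is a smallest $q(D)$ with $Q\{w:\tilde s(w;D)>q(D)\}=t$. Define
\begin{equation}\label{eqn:tailsets}
T(D)=\{w:\tilde s(w;D)>q(D)\},\qquad T(D,D')=\{w:\tilde s(w;D)>q(D')\}.
\end{equation}

\begin{lemma}[Stability of tail sets]\label{lem:tail}
Suppose $\EE\min\{1,|s(Z;D)-s(Z;D')|/\gamma\}\leq b$. Then the sets \eqref{eqn:tailsets} satisfy $\EE\,Q(T(D)\triangle T(D,D'))\leq b$ and $\rho\leq b$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:jack} (jackknife+)}
Take $N=n$ and $s(z;D)=|y-\hmu_D(x)|$, with the tail sets \eqref{eqn:tailsets}. By Lemma~\ref{lem:tail}, $\rho\leq b_m^{\out}$. Write $\alpha_P=\alpha_P^{\gJ}(\Dn)$, $T_j=T(D_{-j})$, $T^*=T(D^*)$ and $\mathcal{L}=\{j:\xi_j=1\}$.

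\subsubsection{Step 1: undercoverage forces the tail sets to disagree}
Let $M$ be the set of $w=(x,y,u)$ with $y\notin\widehat C_n^{\gJ}(x)$, so that $Q(M)=\alpha_P$. Fix $w\in M$. By \eqref{eqn:countJ}, all but at most $k-1$ indices $j$ satisfy $s(z;D_{-j})>R_j+\gamma$, and hence $\tilde s(w;D_{-j})>\tilde s(W_j;D_{-j})$. If such a $j$ lies in $\mathcal{L}$, then $w\in T_j$. Thus $w\in T_j$ for at least $G$ indices $j\in\mathcal{L}$. Integrating over $M\setminus T_l$, which has mass at least $\alpha_P-t$, gives
\begin{equation}\label{eqn:pigeon}
\sum_{j\in\mathcal{L}}Q(T_j\setminus T_l)\geq G_+(\alpha_P-t)_+\qquad\text{for every }l\in[n].
\end{equation}

\subsubsection{Step 2: stability limits the disagreement}
For $j\in I\cap\mathcal{L}$, let $(\omega_{jl})_l$ be the uniform probability vector on $(I\cap\mathcal{L})\setminus\{j\}$ if this set is nonempty, and on $I\setminus\{j\}$ otherwise. Set all other weights to zero. For $i\in I$, the $i$th row of $\omega$ sums to $\xi_i$. The $i$th column sums to $\xi_i$ if $|I\cap\mathcal{L}|\geq2$, and to at most $1/m$ otherwise. Let
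\[\Gamma=\sum_{j,l}\omega_{jl}\,Q(T_j\setminus T_l).\]
All tail sets have the same mass, so $Q(T^*\setminus T_l)=Q(T_l\setminus T^*)$ and $Q(T_j\setminus T_l)\leq Q(T_j\setminus T^*)+Q(T_l\setminus T^*)$. By \eqref{eqn:ghost}, for $i\in I$ the variable $\xi_i$ has mean $t$ given $(I,D_{-i},D^*)$. Therefore
\[\EE\Gamma\leq\EE\sum_{i\in I}\left(2\xi_i+\frac1m\right)Q(T_i\setminus T^*)=(m+1)\left(2t+\frac1m\right)\rho.\]

For a lower bound, condition on $W_1,\dots,W_n$ and suppose $\mathcal{L}\neq\emptyset$. The law of $I$ is invariant under permutations that preserve $\mathcal{L}$. So the conditional mean of $\omega_{jl}$ takes a common value $c_l$ for all $j\in\mathcal{L}\setminus\{l\}$; put $c_l=0$ if there is no such $j$. For any $j\in\mathcal{L}$ we have $\sum_lc_l\geq\sum_{l\neq j}c_l=\PP\{j\in I\}=(m+1)/n$. Since $Q(T_l\setminus T_l)=0$, \eqref{eqn:pigeon} gives
\[\EE[\Gamma\mid W_1,\dots,W_n]=\sum_lc_l\sum_{j\in\mathcal{L}}Q(T_j\setminus T_l)\geq\frac{m+1}n\,G_+(\alpha_P-t)_+.\]
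The resulting inequality also holds when $\mathcal{L}=\emptyset$, because then $G\leq0$.

\subsubsection{Combining everything}
The two bounds on $\Gamma$ show that $\EE[G_+(\alpha_P-t)_+]\leq n(2t+1/m)\rho$. By Markov's inequality,
\[\PP\{\alpha_P>t+\epsilon,\ G>n\epsilon/4\}\leq\frac\rho{\epsilon^2}\left(8t+\frac4m\right).\]
Adding \eqref{eqn:surplus} yields the bound $\delta_n(t,\epsilon)+\rho\epsilon^{-2}(8t+4\epsilon+16/m)$, which proves the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:uninflated} (jackknife+ without inflation)}
We may assume $t+2\epsilon<1$ and $\EE\Delta_m^{\out}<\infty$. Take $N=n$, $Q=P$, $W_i=Z_i$ and $s(z;D)=|y-\hmu_D(x)|$, and write $\alpha_P=\alpha_P^{\uJ}(\Dn)$.

\subsubsection{Step 1: population ranks}
Let $F_D(v)=P\{z:s(z;D)>v\}$ and $p(z;D)=F_D(s(z;D))$. For fixed $D$, the variable $s(Z;D)$ has a density bounded by $2\Bd$. So $F_D$ is $2\Bd$-Lipschitz and $p(Z;D)$ is uniform on $[0,1]$. Moreover,
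\[|p(z;D)-p(z;D')|\leq|F_D-F_{D'}|(s(z;D))+2\Bd\,|s(z;D)-s(z;D')|.\]
The $P$-integral of the first term is at most $2\Bd\int|F_D-F_{D'}|\leq2\Bd\int|s(z;D)-s(z;D')|\,\mathsf{d}P(z)$. Hence
\[\kappa:=\EE|p(Z;D)-p(Z;D')|\leq4\Bd\,\EE\Delta_m^{\out}.\]
The set $T(D)=\{z:p(z;D)\leq t'\}$ has mass $t'$, and its parameter in Lemma~\ref{lem:coupling} is $\rho(t')=\PP\{p(Z;D)\leq t'<p(Z;D')\}$. Since $\int_0^1\rho(t')\,\mathsf{d}t'=\kappa/2$, we can fix $t'\in[t,t+\epsilon]$ with $\rho(t')\leq\kappa/(2\epsilon)$. Define $T_j$, $\mathcal{L}$ and $G$ as before, using these tail sets. As $\delta_n(t',\epsilon)\leq\delta_n(t,\epsilon)$, \eqref{eqn:surplus} gives
\begin{equation}\label{eqn:surplus2}
\PP\{G\leq n\epsilon/4\}\leq\delta_n(t,\epsilon)+\frac\kappa{\epsilon^3}\left(2\epsilon+\frac6m\right).
\end{equation}

\subsubsection{Step 2: stability limits inconsistent comparisons}
Write $p_j=p(Z_j;D_{-j})$. If $G\geq1$, let $\Lambda$ consist of the $\lceil G/2\rceil$ elements of $\mathcal{L}$ with the largest $p_j$, breaking ties by index. Otherwise let $\Lambda=\emptyset$. For a test point $z$, define
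\[A_z=\{j\in\mathcal{L}\setminus\Lambda:p(z;D_{-j})\leq p_j\},\qquad A'_z=\{j\in\Lambda:p(z;D_{-j})>p_j\},\]
with sizes $a_z$ and $a_z'$. Call $i$ \emph{flipped} if $\one\{p(z;D_{-i})\leq p_i\}\neq\one\{p(z;D^*)\leq p_i\}$. If some $j\in A_z$ is not flipped, then $p(z;D^*)\leq p_j\leq p_l$ for all $l\in A_z'$, so every element of $A_z'$ is flipped. Thus $I$ contains at least $\min\{|A_z\cap I|,|A_z'\cap I|\}$ flipped indices.

Now let $z=Z$ be an independent draw from $P$. By \eqref{eqn:ghost}, for $i\in I$ the variable $p_i$ is uniform given $(I,D_{-i},D^*,Z)$. So each $i\in I$ is flipped with probability $\kappa$. Applying Lemma~\ref{lem:subsample} conditionally on $(\Dn,Z)$, we get
\begin{equation}\label{eqn:Phi2}
\EE\,\Phi(a_Z,a_Z')\leq n\kappa.
\end{equation}

\subsubsection{Step 3: undercoverage forces inconsistent comparisons}
Suppose $G>n\epsilon/4$ and $\alpha_P>t+2\epsilon$, and let $M$ be the set of uncovered points. For $z\in M$, \eqref{eqn:countJ} shows that $p(z;D_{-j})\leq p_j$ for at least $G$ indices $j\in\mathcal{L}$. Exactly $|\Lambda|-a_z'$ of these indices lie in $\Lambda$, so $a_z\geq\lfloor G/2\rfloor+a_z'$. If $a_z'\geq1$, this gives $a_z\geq\max\{a_z',n\epsilon/8\}$, and so
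\[a_z'=\frac{a_z+a_z'+n/m}{a_z}\,\Phi(a_z,a_z')\leq\left(2+\frac8{m\epsilon}\right)\Phi(a_z,a_z').\]
The final bound is trivial if $a_z'=0$. On the other hand, if $l\in\Lambda$ and $z\notin T_l$, then $p(z;D_{-l})>t'\geq p_l$, so $l\in A_z'$. Therefore
\[\int_Ma_z'\,\mathsf{d}P(z)\geq\sum_{l\in\Lambda}P(M\setminus T_l)\geq\frac G2(\alpha_P-t')\geq\frac{n\epsilon^2}8.\]

\subsubsection{Combining everything}
By Step 3, \eqref{eqn:Phi2} and Markov's inequality,
\[\PP\{\alpha_P>t+2\epsilon,\ G>n\epsilon/4\}\leq\frac{8\kappa}{\epsilon^2}\left(2+\frac8{m\epsilon}\right).\]
Adding \eqref{eqn:surplus2} yields $\delta_n(t,\epsilon)+\kappa\epsilon^{-3}(18\epsilon+70/m)$. The bound on $\kappa$ from Step 1 finishes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:CP} (full conformal)}
Take $N=n+1$ and $s(z;D)=|y-\hmu_{D\cup\{z\}}(x)|$, with the tail sets \eqref{eqn:tailsets}. Lemma~\ref{lem:tail} applies with $b=b_m^{\ins}$. The scores
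\[S_i=\tilde s(W_i;D_{-i})=|Y_i-\hmu_{\mathcal{D}_{n+1}}(X_i)|+\gamma U_i,\qquad i\in[N],\]
are almost surely distinct. Let $\mathcal{K}$ index the $k$ largest, and define
\[A=\{i\in\mathcal{K}:\xi_i=0\},\qquad A'=\{i\notin\mathcal{K}:\xi_i=1\}.\]
Their sizes satisfy $a'=a+L-k$.

\subsubsection{Step 1: reduction to the size of $A$}
Let $\mathcal{F}$ be generated by $(W_i,V_i)_{i\leq n}$, and write $\alpha_P=\alpha_P^{\gCP}(\Dn)$. By \eqref{eqn:countCP}, if $Z_N$ is not covered then $N\in\mathcal{K}$. Since $\PP\{\xi_N=1\mid\mathcal{F}\}=t$, we get $\PP\{N\in A\mid\mathcal{F}\}\geq\alpha_P-t$. Consider the events
\[\mathcal{E}=\Big\{\sum_{i\leq n}\eta_i>k-1+n\epsilon\Big\}\ \subseteq\ \mathcal{E}'=\Big\{\sum_{i\leq N}\eta_i>k-1+n\epsilon\Big\}.\]
The first lies in $\mathcal{F}$ and has probability $1-\delta_n(t,\epsilon)$. The second is invariant under permutations of the pairs $(W_i,V_i)_{i\leq N}$. Markov's inequality and exchangeability give
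\begin{equation}\label{eqn:reduce}
\PP\{\alpha_P>t+\epsilon\}\leq\delta_n(t,\epsilon)+\frac{\PP(\{N\in A\}\cap\mathcal{E})}\epsilon\leq\delta_n(t,\epsilon)+\frac{\EE[a\one_{\mathcal{E}'}]}{N\epsilon}.
\end{equation}

\subsubsection{Step 2: comparison with a common threshold}
Let $\xi_i^*=\one\{S_i>q(D^*)\}=\one\{W_i\in T(D_{-i},D^*)\}$. Every score in $A$ exceeds every score in $A'$. So either $\xi_i^*=1$ throughout $A$, or $\xi_i^*=0$ throughout $A'$. In both cases,
\[\min\{|A\cap I|,|A'\cap I|\}\leq\sum_{i\in I}\one\{\xi_i\neq\xi_i^*\}.\]
By \eqref{eqn:ghost} and Lemma~\ref{lem:tail}, the right side has mean at most $(m+1)b$. Lemma~\ref{lem:subsample}, applied conditionally on $W_1,\dots,W_N$, then gives $\EE\,\Phi(a,a')\leq Nb$.

\subsubsection{Step 3: a pointwise bound}
Suppose $\mathcal{E}'$ holds and $a\geq1$, and let $\sigma=a+\sum_{i\leq N}\eta_i-k$. The integer $\sum_{i\leq N}\eta_i-k$ exceeds $n\epsilon-1$ and is therefore nonnegative, so $\sigma\geq\max\{a,n\epsilon\}$. Lemma~\ref{lem:coupling} gives $\sigma\leq a'+H+J$. At least one of three cases must occur.
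\begin{itemize}
\item If $a'\geq\sigma/4$, then $a=\frac{a+a'+n/m}{a'}\,\Phi(a,a')\leq(5+\frac4{m\epsilon})\Phi(a,a')$.
\item If $H\geq\sigma/4$, then $a\leq4H$.
\item If $J\geq\sigma/2$, then $a\leq\sigma^2/(n\epsilon)\leq4J^2/(n\epsilon)$.
\end{itemize}

\subsubsection{Combining everything}
Sum the three bounds and take expectations. Since $\rho\leq b$,
\[\frac{\EE[a\one_{\mathcal{E}'}]}N\leq\left(5+\frac4{m\epsilon}\right)b+4\rho+\frac{12\rho}{m\epsilon}\leq\left(9+\frac{16}{m\epsilon}\right)b.\]
Substituting into \eqref{eqn:reduce} proves the theorem.\qed

\section{Discussion}\label{sec:discussion}
Under $m$-stability, the worst-case probability of undercoverage has two parts: the sampling error of split conformal prediction, and a polynomial term whose order is now known for each of the three methods considered. In particular, stability in expectation does not by itself give exponential concentration, however large $m$ is.

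Some questions remain. We have not optimized the numerical constants. Our bounds concern one level $\alpha$ at a time, and we have not determined the sharp rates for guarantees that hold simultaneously over all levels. Finally, Proposition~\ref{prop:noinflation} shows that uninflated full conformal needs a further condition, such as the continuity condition on the fitted scores used by \citet{Amann}. It would be interesting to find the optimal rate in that setting.

\appendix
\section{Proofs of the lemmas}\label{app:lemmas}
\subsection{Proof of Lemma~\ref{lem:coupling} (binomial coupling)}
The $\eta_i$ are i.i.d.\ with mean $\EE h(W_i)=t$. We use the Hoeffding decomposition (see \citealp[Section 8.3]{OD}). It writes a square-integrable function of $W_1,\dots,W_N$ as $\sum_{S\subseteq[N]}f_S$, where $f_S$ depends only on $(W_j)_{j\in S}$ and integrates to zero in each of these variables. Components with different index sets are orthogonal. Since $\EE[\xi_i\mid D_{-i}]=t$, we have
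\[\xi_i=t+\sum_{S\ni i}f_{i,S},\qquad f_{i,\{i\}}=h(W_i)-t.\]
Let $g_i\in[0,1]$ be the average of $\EE[\xi_i\mid(W_j)_{j\notin O}]$ over all $m$-element sets $O\subseteq[N]\setminus\{i\}$. Then
\[g_i=t+\sum_{S\ni i}\lambda_{|S|-1}f_{i,S},\]
where $\lambda_d$ is the probability that a uniformly random $O$ avoids $d$ given elements of $[N]\setminus\{i\}$. Resampling the points in $O$ produces an $m$-swap pair, so
\begin{equation}\label{eqn:spectral}
\rho=\EE[\xi_i(1-g_i)]=\EE\xi_i^2-\EE[\xi_ig_i]=\sum_{S\ni i}(1-\lambda_{|S|-1})\,\EE f_{i,S}^2.
\end{equation}
Put $\ell=(N-1)/m$. For $d\geq1$ we have $\lambda_d\leq\lambda_1=1-1/\ell$, and also $\lambda_d\leq(1-\frac d{N-1})^m\leq(1+d/\ell)^{-1}$. These rearrange to
\begin{equation}\label{eqn:lambda}
1\leq\ell(1-\lambda_d),\qquad(d+1)\lambda_d^2\leq2d\lambda_d\leq2\ell(1-\lambda_d).
\end{equation}

Define $H=\sum_i(1-\xi_i)g_i$ and $J=\sum_i(\eta_i-g_i)$. Since $g_i\leq\xi_i+(1-\xi_i)g_i$, we have $\sum_i\eta_i\leq L+H+J$. Since $\EE g_i=\EE\xi_i$, \eqref{eqn:spectral} gives $\EE H=N\rho$. Given $W_1,\dots,W_N$, the $\eta_i$ are independent with means $h_i=h(W_i)$, so
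\[\EE J^2=\sum_i\EE[h_i(1-h_i)]+\EE\Big(\sum_i(g_i-h_i)\Big)^2.\]
For the first term, \eqref{eqn:spectral} and \eqref{eqn:lambda} give
\[\EE[h_i(1-h_i)]=\EE(\xi_i-h_i)^2=\sum_{S\ni i,\,|S|\geq2}\EE f_{i,S}^2\leq\ell\rho.\]
By orthogonality and Cauchy--Schwarz, followed by the same two displays, the second term is
\[\sum_{|S|\geq2}\lambda_{|S|-1}^2\,\EE\Big(\sum_{i\in S}f_{i,S}\Big)^2\leq\sum_i\sum_{S\ni i,\,|S|\geq2}|S|\lambda_{|S|-1}^2\,\EE f_{i,S}^2\leq2N\ell\rho.\]
Hence $\EE J^2\leq3N\ell\rho$.\qed

\subsection{Proof of Lemma~\ref{lem:subsample} (subsampling)}
Let $\nu=|(A\cup A')\cap I|-1$. If $A\cap I$ and $A'\cap I$ are both nonempty, the larger has size at most $\nu$. Hence, with an empty sum equal to zero,
\[\min\{|A\cap I|,|A'\cap I|\}\geq\sum_{i\in A\cap I,\ j\in A'\cap I}\frac1\nu.\]
Each pair $(i,j)\in A\times A'$ lies in $I$ with probability $\frac{(m+1)m}{N(N-1)}$. Given this event, any other index lies in $I$ with probability at most $\frac m{N-1}$, so $\nu$ has conditional mean at most $1+\frac{m(a+a')}{N-1}$. By Jensen's inequality, the expected minimum is at least
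\[\frac{m+1}N\cdot\frac{aa'}{a+a'+(N-1)/m}.\]
Since $N-1\leq n$, the lemma follows.\qed

\subsection{Proof of Lemma~\ref{lem:tail} (stability of tail sets)}
The sets $T(D')$ and $T(D,D')$ use the same threshold. For fixed $z$, they therefore differ on a set of $u\in[0,1]$ of measure at most $\min\{1,|s(z;D)-s(z;D')|/\gamma\}$. So $\EE\,Q(T(D')\triangle T(D,D'))\leq b$. The sets $T(D)$ and $T(D,D')$ are nested, and $Q(T(D))=Q(T(D'))$, so
\[Q(T(D)\triangle T(D,D'))=|Q(T(D'))-Q(T(D,D'))|\leq Q(T(D')\triangle T(D,D')).\]
This proves the first claim. The triangle inequality then gives $2\rho=\EE\,Q(T(D)\triangle T(D'))\leq2b$.\qed

\section{Proofs of the optimality results}
\subsection{Proof of Theorem~\ref{thm:minimax} (optimality)}
Let $\epsilon_0=\min\{\alpha,\epsilon\}$. The hypotheses give $n\epsilon_0^2\geq1600\alpha$ and $n\epsilon_0\geq1600$.

\subsubsection{Step 1: the upper bound}
Apply Theorem~\ref{thm:jack}, \ref{thm:uninflated} or~\ref{thm:CP} with $t=\alpha+\epsilon/2$, with $\epsilon/4$ in place of $\epsilon$, and with $m'=\min\{m,n-1\}$ in place of $m$. The Chernoff bound gives $\delta_n(t,\epsilon/4)\leq\exp(-n\epsilon^2/(32t))$. By \eqref{eqn:swap} and $1/m'\leq\epsilon+1/m$, the stability term is at most a universal multiple of $r$. Marginal coverage and Markov's inequality also give $\Psi\leq2\alpha/(\alpha+\epsilon)$. Together these prove the upper bound.

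\subsubsection{Step 2: the sampling term}
If $S$ is a sum of $n$ pairwise independent indicators with $\EE S\leq n(\alpha-\epsilon_0/2)$, then $k-2-\EE S\geq n\epsilon_0/4$, and Chebyshev's inequality gives
\begin{equation}\label{eqn:cheb}
\PP\{S\geq k-2\}\leq\frac{16\alpha}{n\epsilon_0^2}\leq\frac1{100}.
\end{equation}
Take $\hmu_D\equiv0$ and $Y\sim\textnormal{Unif}[0,y_0]$ independent of $X$. Letting $y_0\to\infty$ shows that $\Psi\geq\PP\{\Bin(n,\alpha+\epsilon)<k\}$ in all three settings. By \eqref{eqn:cheb}, $\PP\{\Bin(n,\alpha-\epsilon_0)<k\}\geq0.99$. Applying Cauchy--Schwarz to the likelihood ratio of these two binomial laws, we get
\[0.99^2\leq\Psi\cdot\left(1+\frac{(\epsilon+\epsilon_0)^2}{(\alpha+\epsilon)(1-\alpha-\epsilon)}\right)^n\leq\Psi\cdot\exp\left(\frac{16n\epsilon^2}{\alpha+\epsilon}\right).\]

\subsubsection{Step 3: a rare trigger}
The remaining examples use features $X=(\tau,\theta,\zeta)$ with independent coordinates. The \emph{type} $\tau$ equals $2$ with probability $\alpha-\epsilon_0$, equals $1$ with probability $3\epsilon$, and equals $0$ otherwise. The \emph{label} $\theta$ is specified below, and $\zeta\sim\textnormal{Unif}[0,1]$.

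Fix $\pi\in(0,1]$, and let $n_1(D)$ be the number of type 1 points in $D$. Call $D$ \emph{active} if $n_1(D)\geq2$ and some type 1 point of $D$ has $\zeta\leq\pi/n_1(D)$. Given all types and labels, an i.i.d.\ sample of any size is active with probability at most $\pi$.

Write $n_1=n_1(\Dn)$. Since $\EE n_1\geq4800$, Chebyshev's inequality gives $\PP\{n_1\geq3\}\geq0.99$. Let $\mathcal{S}$ be the event that $n_1\geq3$ and some type 1 training point $j_0$ has $\zeta_{j_0}\leq\pi/(n_1+1)$. Given any types and labels with $n_1\geq3$, this event has probability at least $1-e^{-3\pi/4}\geq\pi/2$. On $\mathcal{S}$, the training set stays active if we add any one point, or remove any one point other than $j_0$.

In both examples $\hmu_D\leq0\leq Y$, so \eqref{eqn:countJ} is an equivalence.

\subsubsection{Step 4: the factor $\epsilon+1/m$}
In setting (b), put $\gamma=4\epsilon/B$. It suffices to show that the $\gamma$-inflated interval undercovers, since it contains the uninflated one.

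Let $K=\lceil6\epsilon/\epsilon_0\rceil$ and let $\theta$ be uniform on $\mathbb{Z}_K$. Let $\Sigma(D)\in\mathbb{Z}_K$ be the sum of the labels of the type 1 points in $D$. Put $y_1=\gamma/\epsilon+2\gamma$. Given $X$, let $Y$ be uniform on
\[[0,\gamma/\epsilon],\qquad[y_1,y_1+\gamma],\qquad[y_1+6\gamma,\,y_1+6\gamma+\gamma/\epsilon]\]
for $\tau=0,1,2$, respectively. Then $\Bd\leq4\epsilon/\gamma$, as setting (b) requires. For $x=(\tau,\theta,\zeta)$, define
\[\hmu_D(x)=\begin{cases}-3\gamma\,\one\{\tau=1\}\big(1-\one\{D\text{ active},\ \theta+\Sigma(D)=0\}\big)&\text{for jackknife+},\\
-3\gamma\,\one\{\tau=1\}\,\one\{D\text{ active},\ \theta=\Sigma(D)\}&\text{for full conformal}.\end{cases}\]

\emph{Stability.} Adding $m$ points can change a prediction only if the evaluation point and at least one added point have type 1. This has probability at most $3\epsilon\min\{1,3m\epsilon\}\leq12\epsilon^2/(\epsilon+1/m)$. Given such types, for each of the two fits, the indicator involving $D$ equals $1$ with probability at most $\pi/K$. (In the in-sample case, an active set contains a second type 1 point, whose label is uniform.) So the relevant stability parameter is at most
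\[72\gamma\cdot\frac\pi K\cdot\frac{\epsilon^2}{\epsilon+1/m}.\]
This is at most $\beta$ if we take $\pi=\min\{1,Kr_1/72\}$, where $r_1=\frac\beta{\gamma\epsilon^2}(\epsilon+\frac1m)$.

\emph{Coverage.} Call a type 1 point \emph{low} if its prediction is $0$ and \emph{high} if it is $-3\gamma$. The residuals of type 0, low type 1, high type 1 and type 2 points lie in four intervals, in that order, separated by gaps of $2\gamma$.

Suppose $\mathcal{S}$ holds and $\Sigma(\Dn)=0$. Take a type 1 test point with label $\theta$, and a type 1 training point $j\neq j_0$ with $\theta_j\neq\theta$. For jackknife+, the training set without $j$ has label sum $-\theta_j$. For full conformal, the augmented set has label sum $\theta$. In both cases the model used to compare the two points makes $j$ low and the test point high. So the count in \eqref{eqn:countJ} or \eqref{eqn:countCP} is at most
\[1+\#\{j:\tau_j=2\text{ or }(\tau_j,\theta_j)=(1,\theta)\}\leq2+S_\theta,\]
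where $S_\theta$ is the same cardinality with the first type 1 training point omitted. For a type 2 test point, the count is at most $\#\{j:\tau_j=2\}\leq\min_\theta S_\theta$.

Since $3\epsilon/K\leq\epsilon_0/2$, applying \eqref{eqn:cheb} to the cardinality without the omission gives $\PP\{S_\theta\geq k-2\}\leq0.01$ for each $\theta$. Let $\mathcal{G}$ be the event that $n_1\geq3$ and that $S_\theta\leq k-3$ for at least three quarters of the labels $\theta$. By Markov's inequality, $\PP(\mathcal{G})\geq0.95$. This event does not depend on the omitted label or on the $\zeta_j$, so
\[\PP\big(\mathcal{G}\cap\{\Sigma(\Dn)=0\}\cap\mathcal{S}\big)\geq0.95\cdot\frac1K\cdot\frac\pi2\geq\frac\pi{3K}.\]
On this intersection, $\alpha_P(\Dn)\geq\alpha-\epsilon_0+\frac34\cdot3\epsilon>\alpha+\epsilon$. Since $1/K\geq\epsilon_0/(7\epsilon)$, we conclude that
\begin{equation}\label{eqn:lower1}
\Psi\geq\frac13\min\left\{\frac\alpha{7(\alpha+\epsilon)},\frac{r_1}{72}\right\}.
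\end{equation}

\subsubsection{Step 5: the factor $\alpha$ for inflated jackknife+}
Consider setting (a) with $\epsilon\leq\alpha/20$. Then $\epsilon_0=\epsilon$ and $\phi:=3\epsilon/(\alpha-\epsilon)<1/6$. Let $\theta\sim\textnormal{Unif}[0,1)$ and $Y=2\gamma\tau$. Let $\chi(D)$ indicate that the sum of all labels in $D$, taken modulo $1$, is less than $\phi$. Define
\[\hmu_D(x)=-4\gamma\,\one\{\tau=1\}\,\one\{D\text{ active}\}\,\chi(D).\]
At every sample size, $\EE|\hmu_D(X)|\leq12\gamma\epsilon\pi\phi$. So $\beta_m^{\out}\leq24\gamma\epsilon\pi\phi\leq76\gamma\pi\epsilon^2/\alpha$ for all $m$. This is at most $\beta$ if we take $\pi=\min\{1,r_2/76\}$, where $r_2=\alpha\beta/(\gamma\epsilon^2)$.

The residuals are $0$ for type 0, $4\gamma$ for type 2, and $2\gamma$ or $6\gamma$ for type 1. Let $\chi_j$ be the value of $\chi$ on the training set without point $j$. The $\chi_j$ are pairwise independent $\textnormal{Bernoulli}(\phi)$ variables, independent of the types. For a type 2 test point, the count in \eqref{eqn:countJ} is at most
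\[S'=\#\{j:\tau_j=2\text{ or }(\tau_j,\chi_j)=(1,1)\},\qquad\EE S'=n(\alpha-\epsilon+3\epsilon\phi)\leq n(\alpha-\epsilon/2).\]
On $\mathcal{S}$, a type 1 test point has residual $6\gamma$ under $\hmu_{-j}$ whenever $\chi_j=1$ and $j\neq j_0$. Its count is therefore at most $1+S''$, where
\[S''=\#\{j:\tau_j=1\text{ or }(\tau_j,\chi_j)=(2,0)\},\qquad\EE S''=n\big(3\epsilon+(\alpha-\epsilon)(1-\phi)\big)=n(\alpha-\epsilon).\]
By \eqref{eqn:cheb} and Step 3, with probability at least $0.97\pi/2$ the event $\mathcal{S}$ holds and $S',S''\leq k-3$. No point of type 1 or 2 is then covered, so $\alpha_P(\Dn)\geq\alpha+2\epsilon$. Hence
\begin{equation}\label{eqn:lower2}
\Psi\geq\tfrac13\min\{1,r_2/76\}.
\end{equation}

\subsubsection{Combining everything}
We have $r=4r_1$ in setting (b) and $r=r_1$ in setting (c). In setting (a), $r=r_1+r_2$, and $r_2\leq20r_1$ whenever $\epsilon>\alpha/20$. So in every case, \eqref{eqn:lower1} and \eqref{eqn:lower2} bound $\Psi$ below by a universal multiple of $\min\{\alpha/(\alpha+\epsilon),r\}$. Averaging this with the bound of Step 2 completes the proof.\qed

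\subsection{Proof of Proposition~\ref{prop:noinflation} (full conformal needs inflation)}
Let $X=(\theta,\zeta)$, with $\theta$ uniform on $\mathbb{Z}_K$ and $\zeta,Y$ uniform on $[0,1]$, all independent. Let $\Sigma(D)$ be the sum of all labels in $D$. If $x=X_i$ for exactly one point $i$ of $D$, set $\hmu_D(x)=Y_i-\beta\,\one\{\theta_i=\Sigma(D)\}$. Otherwise set $\hmu_D(x)=0$. The features are almost surely distinct, so $\beta_m^{\ins}\leq\beta$.

With probability $1/K$ we have $\Sigma(\Dn)=0$. In that case almost every test point has residual $\beta$, and a training point has residual $\beta$ if it shares the test label and $0$ otherwise. Since $1/K<\alpha$, with probability tending to one every label occurs fewer than $k$ times in $\Dn$. When both events hold, \eqref{eqn:countCP} with $\gamma=0$ gives $\alpha_P^{\textnormal{CP}}(\Dn)=1$.\qed

\end{document}
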